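# Power-Law Divergence at a Complex-Temperature Endpoint of the 2D Ising Model in Nonzero Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the 2D Ising model as a function of $u=e^{-4K}$ for $-1<\mu<0$, where $\mu=e^{-2h}$. From finite-lattice zeros and low-temperature series, Matveev and Shrock inferred that the first singularity on the positive $u$ axis is an endpoint at which the magnetization and the density of zeros diverge. We prove this for every $\mu$ in the interval, on the square, triangular and honeycomb lattices. At reduced distance $t$ from the singular point, the magnetization and internal energy lie between multiples of $t^{-\kappa}$ and $t^{-1/2}$, with $\kappa>0$. The usual exponents, if they exist, obey $1<\alpha'=\gamma'=1-\beta\le 3/2$. On the honeycomb lattice the results also hold in every real nonzero field. The proof establishes power-law divergence of the density of a planar repulsive lattice gas at its negative-activity singularity.

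## 1 Introduction

The free energy of the two-dimensional Ising model is known for two values of the field, $\mu=1$ [1] and $\mu=-1$ [2]. Matveev and Shrock [3] followed the complex-temperature zeros of the square-lattice model from one of these values to the other. For $0<\mu<1$ they found two complex-conjugate arcs. For $-1<\mu<0$ they found two real segments, with inner endpoints $u_{lhe}<0$ and $u_{rhe}>1$. Their series estimates indicated $\alpha'>1$ and $\beta<0$ at these endpoints, so that the energy, the magnetization and the density of zeros would all diverge as powers. In this paper we prove these conclusions at $u_{rhe}$. We also obtain an upper bound on the exponents and two relations among them.

Later work placed such endpoints in the universality class of the Yang–Lee edge [4, 5]. Field theory [6] then predicts $\alpha'=\gamma'=7/6$ and $\beta=-1/6$. The negative-activity singularity of repulsive gases was assigned to the same class on numerical and field-theoretic grounds [7]. These arguments are not proofs, although they agree with the exact solution for hard hexagons [8].

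On the rigorous side, the location of the repulsive-gas singularity is characterized by the work of Groeneveld, Shearer, and Scott and Sokal [9]. Harvey, Srivastava and Vondrák [10] proved that hard-core correlations decay at a rate at least of order the square root of the distance to it. For the ferromagnet, Jiang and Newman [11] proved that the first Lee–Yang zero converges to the edge. The point $u_{rhe}$ lies in the antiferromagnetic range, where the circle theorem does not apply and the zeros in $\mu$ need not be real [12]. We know of no earlier proof that the magnetization diverges there, even logarithmically.

Several of our tools are borrowed. The tree of self-avoiding walks is that of Refs. [9, 13], and the use of length functions on a network goes back to Ref. [14]. The principle that bending on every scale produces a power is due to Bishop and Jones and to Aizenman and Burchard [15]. Lemma 3 is a finite-size criterion in the spirit of Ref. [16]. The main new step is Lemma 4.

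## 2 General Properties

### 2.1 Model

The lattice is square, triangular or honeycomb, with unit bonds and coordination number $q=4,6,3$ respectively. We write $D(x,L)$ for the set of sites within Euclidean distance $L$ of $x$. The Hamiltonian is $-J\sum\sigma_x\sigma_y-H\sum\sigma_x$, and
$$K=J/k_BT,\quad h=H/k_BT,\quad z=e^{-2K},\quad u=z^2,\quad \mu=e^{-2h}.$$
Fix the spins outside a finite set $\Lambda$ to be $+1$. After division by the weight of the all-plus state, the partition function is
$$Z_\Lambda=\sum_{V\subset\Lambda}\mu^{|V|}z^{q|V|-2e(V)},\tag{2.1}$$
where $e(V)$ counts the bonds inside $V$. The reduced free energy is $f=qK/2+h+f_r$, with $f_r=\lim|\Lambda|^{-1}\ln Z_\Lambda$ along discs. This is the function whose series is analyzed in Ref. [3]. With $K$ and $h$ as independent variables, we set
$$M=\partial_hf,\quad \bar\chi=\partial_hM,\quad U=-J\partial_Kf,\quad C=k_BK^2\partial_K^2f .$$
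The letters $c$ and $A$ denote positive constants, which may change from line to line.

**Theorem 1.** *Let $-1<\mu<0$. There are $z_+>1$ and $\kappa>0$ with the following properties, where $u_+=z_+^2$ and $t=1-u/u_+$.*

*(a) For each $z_1<z_+$, some complex neighborhood of $[0,z_1]$ contains no zero of any $Z_\Lambda$, and $f_r$ is analytic there. Real zeros of $Z_\Lambda$ converge to $z_+$ as $\Lambda$ increases to the lattice.*

*(b) For all small $t>0$, both $M$ and $|U/J|$ lie between $ct^{-\kappa}$ and $At^{-1/2}$.*

*(c) If $C$, $M$ and $\bar\chi$ are asymptotic to nonzero multiples of $t^{-\alpha'}$, $t^{\beta}$ and $t^{-\gamma'}$, as assumed in Ref. [3], then*
$$1+\kappa\le\alpha'=\gamma'=1-\beta\le 3/2 .$$

*(d) Let $\nu$ be any limiting distribution of the zeros in $z$, normalized per site, and let $\lambda>1-\kappa$. Then $\nu(\text{disc})/(\text{radius})^{\lambda}$ is unbounded over the discs in any neighborhood of $z_+$. In particular, the zeros cannot have a bounded density on a segment ending there.*

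On the square lattice, $u_+$ is the point called $u_{rhe}$ in the series analysis of Ref. [3].

### 2.2 Cluster Expansion

For $\mu<0$ and $z>1$, eq. (2.1) describes a repulsive gas with activity $-p$ and bond weight $W$, where
$$p=|\mu|z^q,\qquad W=1/u .\tag{2.2}$$
Until Section 4 we fix $W\in[0,1)$ and treat $p$ as an independent variable. Constants may depend on $W$. For a finitely supported vector $\mathbf p\ge0$, put
$$\Xi(\mathbf p)=\sum_VW^{e(V)}\prod_{x\in V}(-p_x),\qquad F=-\ln\Xi .$$

Let $\mathbf p^x$ be $\mathbf p$ with $p_x$ set to zero. List the neighbors of $x$ as $x_1,\dots,x_q$. Obtain $\mathbf p^{x,i}$ from $\mathbf p^x$ by multiplying the activities of $x_1,\dots,x_{i-1}$ by $W$, and write $\mathbf p^{x,*}=\mathbf p^{x,q+1}$. Define $r_x$ by $\Xi(\mathbf p)=(1-r_x(\mathbf p))\,\Xi(\mathbf p^x)$. Since $\Xi$ is affine in each activity,
$$\ln\frac{r_x(\mathbf p)}{p_x}=F(\mathbf p^x)-F(\mathbf p^{x,*})=\sum_{i=1}^qG\big(r_{x_i}(\mathbf p^{x,i})\big),\tag{2.3}$$
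where
$$G(r)=\ln\frac{1-Wr}{1-r}=\sum_{k\ge1}\frac{1-W^k}{k}r^k .$$
We write $G_0(r)=-\ln(1-r)$, so that $F(\mathbf p)-F(\mathbf p^x)=G_0(r_x)$.

Induction on the number of sites shows that $r_x$ and $F$ have nonnegative Taylor coefficients [9]. Thus
$$F=\sum_nm_n\mathbf p^n,\qquad m_n\ge0 .$$
Because $\Xi$ factorizes over components, $m_n$ vanishes unless the multi-index $n$ has connected support. We call $n$ a *cluster* and $m_n\mathbf p^n$ its *mass*. Geometric statements about a cluster refer to its support. In particular, $G_0(r_x)$ is the mass of the clusters containing $x$. Where the series converges, $r_x<1$ and $r_x$ increases with every activity.

Let $p_\Lambda$ be the radius of convergence of $F$ for uniform activity $p$ on $\Lambda$. By Pringsheim's theorem it is the first positive zero of $\Xi$. Put $p_c=\inf_\Lambda p_\Lambda\le1$. If $pe^{qG(r)}\le r$ for some $r<1$, induction in (2.3) gives $r_x\le r$, and hence $p\le p_c$. Therefore $p_c>0$, and $p_c\to1$ as $W\to1$.

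The negative of the density is $\rho_x=p_x\partial F/\partial p_x=r_x/(1-r_x)$. For uniform $p<p_c$ we have $r_x\le p/p_c$, because $r_x/p$ is increasing in $p$. So $\rho_x$ increases with $\Lambda$ to a finite limit $\rho(p)$, which is the same at all sites.

Put $\Gamma(x,y)=p_y\,\partial\rho_x/\partial p_y=\sum_nn_xn_ym_n\mathbf p^n$. Differentiating $\rho_x=p_x\Xi(\mathbf p^{x,*})/\Xi(\mathbf p)$ gives
$$\Gamma(x,x)=\rho_x(1+\rho_x),\qquad \Gamma(x,y)=\rho_x\big[\rho_y-\rho_y(\mathbf p^{x,*})\big]\quad(y\ne x).\tag{2.4}$$

Suppose that all activities are at most $p<p_c$, and that a neighbor $y$ of $x$ has activity zero. Give $y$ the activity $p$ and list $x$ first among its neighbors. Then (2.3) gives $1>r_y\ge pe^{G(r_x)}$, where $r_x$ refers to the original vector. Hence
$$1-r_x\ge p(1-W).\tag{2.5}$$
Removing sites one at a time, we get $\Xi\ge[p(1-W)]^{|\Lambda|}$ for uniform $p<p_c$. Thus $p_\Lambda>p_c$ for every finite $\Lambda$.

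### 2.3 The Tree of Walks

Fix $\Lambda$, a site $o\in\Lambda$, and a uniform activity $p<p_\Lambda$. Iterating (2.3) from $o$, and omitting sites of zero activity, produces a finite tree. Its vertices are self-avoiding walks $\omega$ starting at $o$. We write $x(\omega)$ for the tip of $\omega$ and $\omega^-$ for its parent. The notation $\omega'\le\omega$ means that $\omega'$ is an initial part of $\omega$.

Each walk carries an activity vector $\mathbf p_\omega$. This vector vanishes on the sites of $\omega^-$, and it equals $p$ on the sites of $\Lambda$ that are neither on nor adjacent to $\omega^-$. With $r_\omega=r_{x(\omega)}(\mathbf p_\omega)$, eq. (2.3) becomes
$$\ln r_\omega=\ln(\mathbf p_\omega)_{x(\omega)}+\sum_{\omega'^-=\omega}G(r_{\omega'}).\tag{2.6}$$
Consequently $r_\omega\ge W_*p$, where $W_*=W^q$ if $W>0$ and $W_*=1$ if $W=0$.

Let $j(r)=rG'(r)$. Define weights by $w_o=1$ at the root and $w_\omega=w_{\omega^-}\,j(r_\omega)$. The chain rule and (2.4) give
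$$\sum_{x(\omega)=y}w_\omega=p_y\frac{\partial\ln r_o}{\partial p_y}\le\max\Big(1,\frac{\rho_y}{1+\rho_o}\Big).\tag{2.7}$$

Let $P$ be a set of walks that is closed under extension and omits the root. To *prune* $P$ is to set $\tilde r=0$ on $P$ and solve (2.6) elsewhere. Pruning more walks lowers $\tilde r$. Deleting a set of sites amounts to pruning the walks that meet it. The *deficit* is $\zeta_\omega=1-\tilde r_\omega/r_\omega\in[0,1]$.

**Lemma 1.** *Let $\phi\ge0$ be nonincreasing along the branches of the tree and zero on $P$. Then*
$$\zeta_o\phi_o^2+\tfrac14\sum_\omega w_\omega\phi_\omega^2\zeta_\omega^2\le5\sum_{\omega\ne o}w_\omega(\phi_{\omega^-}-\phi_\omega)^2 .$$

*Proof.* For $\omega\notin P$, convexity of $G$ gives
$$\zeta_\omega+\tfrac12\zeta_\omega^2\le-\ln(1-\zeta_\omega)\le\sum_{\omega'^-=\omega}j(r_{\omega'})\zeta_{\omega'} .$$
Multiply by $w_\omega\phi_\omega^2$ and sum over $\omega$. This yields
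$$\zeta_o\phi_o^2+\tfrac12\sum w\phi^2\zeta^2\le\sum_{\omega\ne o}w_\omega\zeta_\omega(\phi_{\omega^-}^2-\phi_\omega^2).$$
With $\delta=\phi_{\omega^-}-\phi_\omega$, the claim follows from $\zeta(2\phi\delta+\delta^2)\le\frac14\phi^2\zeta^2+5\delta^2$. ∎

## 3 The Singularity at Fixed $W$

**Theorem 2.** *For each $W\in[0,1)$ there is $\kappa>0$ such that, for all small $\epsilon>0$,*
$$c\,\epsilon^{-\kappa}\le\rho(p_ce^{-\epsilon})\le A\,\epsilon^{-1/2}.$$

Lemma 1 with a logarithmic cutoff already shows that $\rho$ diverges. To obtain a power we need a better cutoff, one that exploits the bending of the walks. We shall show that clusters occur on every scale, and that they force straight walks to have bent side branches of comparable weight.

### 3.1 Divergence of the Density

**Lemma 2.** *As $p\uparrow p_c$, $\rho(p)\to\infty$.*

*Proof.* Fix $L\ge2$ and choose $\Lambda$ with $p_\Lambda<p_{D(o,L)}$. The right side does not depend on $o$. For $p<p_\Lambda$, place the root where $\rho_x$ is largest, so that the sum (2.7) is at most 1.

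Prune the walks that leave $D(o,L)$, and take
$$\phi_\omega=\Big(1-\frac{\ln(1+|\omega|)}{\ln(1+L)}\Big)_+ ,$$
where $|\omega|$ is the largest distance from $o$ reached by $\omega$. A step to the site $y$ changes $\phi$ by at most $1/[|y-o|\ln(1+L)]$, and only if $|y-o|\le L+1$. Lemma 1 gives $\zeta_o\le A/\ln L$, and so
$$r_o(D(o,L);p)\ge(1-A/\ln L)\,r_o(\Lambda;p).$$

As $p\uparrow p_\Lambda$, the sum $\sum_x\rho_x$ diverges, so $r_o(\Lambda;p)\to1$. Now vary $\Lambda$ so that $p_\Lambda\downarrow p_c$. We obtain $r_o(D(o,L);p_c)\ge1-A/\ln L$. Since $L$ is arbitrary, the lemma follows. ∎

### 3.2 Clusters on Every Scale

**Lemma 3.** *There is $c_0>0$ such that, for each $d\ge1$, the clusters in $D(o,5d)$ of diameter greater than $d$ have mass at least $c_0$, provided $p<p_c$ is close enough to $p_c$ (depending on $d$).*

*Proof.* For a site $x$ put $B_k=D(x,kd)$. Say that a cluster *crosses* at $x$ if it meets $B_1$ and is not contained in $B_2$. Such a cluster has diameter greater than $d$. Let $\psi(p)$ be the mass of the crossing clusters contained in $B_5$. For finite $\Lambda$ and $p<p_\Lambda$, let $\Psi(p)$ be the maximum over $x$ of the mass of all crossing clusters in $\Lambda$. We claim that
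$$\Psi\le\psi\,e^{A_1\Psi/p},\qquad A_1=147/W_* ,\tag{3.1}$$
whenever $\psi$ is finite.

Order the sites $y$ of $B_1\cap\Lambda$, and let $\Lambda_y$ be $\Lambda$ without the sites preceding $y$. On the tree of $\Lambda_y$ rooted at $y$, let $r\ge r'\ge r''$ be the solutions for $\Lambda_y$, $\Lambda_y\cap B_5$ and $\Lambda_y\cap B_2$. The crossing mass in $\Lambda$ is $\sum_y[G_0(r_y)-G_0(r_y'')]$. The same sum with $r'$ in place of $r$ is at most $\psi$.

By (2.6), $G_0(r_y)-G_0(r_y'')$ is a sum over the walks stopped at their first exit from $B_2$. Each term is a product with one factor per vertex of the walk. The factors at an inner vertex and at the last vertex are, respectively,
$$\frac{G(r)-G(r'')}{\ln r-\ln r''}=\int_0^1j(r''^{\,1-v}r^v)\,dv,\qquad G(r)=\int_0^1j(vr)\frac{dv}{v}.$$
At the root one uses $G_0$, that is, one sets $W=0$ in $j$. The same expansion holds with $r'$ in place of $r$.

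The function $j(r)=(1-W)r/[(1-r)(1-Wr)]$ has a logarithm that is convex and increasing in $\ln r$. Replacing $r'$ by $r$ therefore multiplies each factor by at most
$$\frac{j(r)}{j(r')}\le\frac r{r'}\Big(\frac{1-r'}{1-r}\Big)^2\le\exp\Big[\frac{3}{W_*p}\big(G_0(r)-G_0(r')\big)\Big].$$
The last step uses $r'\ge W_*p$.

The difference $G_0(r_\omega)-G_0(r'_\omega)$ is at most the mass of the clusters in $\Lambda$ that contain $x(\omega)$, avoid $\omega^-$, and leave $B_5$. Along one walk, each cluster is counted at most once. The walk lies in $B_3$, which is covered by 49 discs of radius $d$ centered at sites of $B_3$. Every cluster counted crosses at one of these centers. So the differences along the walk add up to at most $49\Psi$, which proves (3.1).

Suppose now that $\psi(p_c)<p_c/(eA_1)$. Since $p_{B_5}>p_c$, the same inequality holds at some $p_1\in(p_c,p_{B_5})$. The ratio $\psi/p$ is increasing. The ratio $\Psi/p$ is continuous and vanishes at $p=0$. By (3.1) it cannot reach $1/A_1$ while $p<\min(p_1,p_\Lambda)$.

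Every cluster either crosses at one of its sites or lies within distance $2d$ of that site. Hence $F$ stays bounded on this range of $p$, and so $p_\Lambda\ge p_1$ for every $\Lambda$. This contradicts the definition of $p_c$. Thus $\psi(p_c)\ge p_c/(eA_1)$, and we may take $c_0=p_c/(2eA_1)$. ∎

### 3.3 Bending of the Walks

A *length function* is a function $\ell\ge0$ on the tree that vanishes at the root. Its energy is $E(\ell)=\sum w_\omega\ell_\omega^2$.

An *arc* $\sigma$ is a stretch of consecutive sites of a walk. Let $\omega$ be that walk stopped at the end of $\sigma$, and put
$$\ell(\sigma,s)=\sum\big\{\ell_{\omega'}:\ \omega'\le\omega,\ \operatorname{dist}(x(\omega'),\sigma)\le s\big\}.$$
We call $\ell$ *$(s,L)$-admissible* if
$$\ell(\sigma,s)\ge\operatorname{diam}\sigma-s\qquad\text{for every arc }\sigma\subset D(o,L).\tag{3.2}$$

**Lemma 4.** *There is $\eta\in(0,1)$, depending only on $W$ and the lattice, with the following property. Let $Q=10^{14}$, $s\ge1$, $S=Qs<L$ and $\Lambda\supset D(o,L)$. Let $p<p_c$ satisfy the conclusion of Lemma 3 for $d=S/500$. If $\ell$ is $(s,L)$-admissible, then there is an $(S,L-S)$-admissible $\ell'$ with*
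$$E(\ell')\le(1-\eta)E(\ell).$$

*Proof.* We use the scales
$$R=S/5,\quad d=R/100,\quad a=d/1000,\quad b=a^2/(20R),$$
for which $s=b/100$. Call a walk *flat* if its sites within distance $R$ of its tip lie in some strip of width $a$. Otherwise call it *bent*. Let $\ell^b$ equal $\ell$ on bent walks and zero on flat ones. We construct two candidates for $\ell'$. The first is good when $E(\ell^b)$ is a sizable part of $E(\ell)$, and the second when it is not.

**Step 1. Bent walks have length to spare.** Let $\theta=b/(200R)$. We show that $\ell^{(1)}=\ell-\theta\ell^b$ is $(S,L-S)$-admissible.

Take an arc $\sigma\subset D(o,L-S)$ ending at $\omega$, with diameter $\Delta>S$. Choose coordinates in which $\sigma$ spans $[0,\Delta]$ along the first axis. For an open interval $I\subset[0,\Delta]$, let $\ell[I]$ be the sum of $\ell_{\omega'}$ over those $\omega'\le\omega$ whose tips are within $S$ of $\sigma$ and have first coordinate in $I$.

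If $|I|>5s$, then $\sigma$ has a subarc $\sigma_I$ of diameter at least $|I|-2s-2$ whose first coordinates lie in $I$, more than $s$ from its ends. By (3.2),
$$\ell[I]\ge\ell(\sigma_I,s)\ge|I|-5s .\tag{3.3}$$
The bound $\ell[I]\ge|I|-5s$ is trivial for shorter intervals.

Call $\tau\in[2R,\Delta-2R]$ *marked* if it is the first coordinate of the tip of a bent walk $\omega'\le\omega$, with this tip within $s$ of $\sigma$. Such a walk has sites $y,y'$ within $R$ of its tip with $|y_2-y_2'|>a$ and $y_1\le y_1'$. Put $I=I_\tau=(y_1-b,\,y_1'+b)$, which is contained in $(\tau-2R,\tau+2R)$. Then
$$|y-y'|\ge y_1'-y_1+\frac{a^2}{4R}=|I|+3b .$$
There are two cases.

- If $y$ and $y'$ are both within $b$ of $\sigma_I$, then $\operatorname{diam}\sigma_I\ge|I|+b$. Hence $\ell[I]\ge|I|+b-s$.
- Otherwise one of them, say $y$, is farther than $b$ from $\sigma_I$. The walk $\omega'$ has an arc in $D(y,b/3)$ of diameter at least $b/3-1$. The $s$-neighborhood of this arc projects into $I$ and is disjoint from that of $\sigma_I$. Hence $\ell[I]\ge|I|+b/3-7s$.

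In both cases
$$\ell[I_\tau]\ge|I_\tau|+b/4 .\tag{3.4}$$

Choose a maximal set $\tau_1,\dots,\tau_n$ of marked points at mutual distances at least $4R$. The intervals $I_{\tau_i}$ are disjoint. The set
$$\Omega=(0,\Delta)\cap\bigcup_i(\tau_i-4R,\tau_i+4R)$$
contains these intervals and all marked points, and $|\Omega|\le8Rn$.

The set $(2R,\Delta-2R)\setminus\Omega$ consists of at most $n+1$ intervals. On their interiors only flat walks enter $\ell(\sigma_I,s)$, so (3.3) holds for $\ell^{(1)}$. The set $\Omega$ splits into the $I_{\tau_i}$ and at most $2n$ other intervals. On these we use (3.4) and (3.3), together with $\ell^{(1)}\ge(1-\theta)\ell$. Adding up,
$$\ell^{(1)}(\sigma,S)\ge\Delta-4R-5s+n\big[(1-\theta)b/4-8\theta R-15s\big].$$
The bracket is positive, since $8\theta R+15s=0.19\,b$. So the right side is at least $\Delta-S$, as required. The energy satisfies
$$E(\ell^{(1)})\le E(\ell)-\theta E(\ell^b).\tag{3.5}$$

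**Step 2. Deficits due to bent descendants.** Let $\Phi(\omega)=\sum_{\omega'\le\omega}\ell^b_{\omega'}$ and $d_0=d/40$. For $k\ge0$ put $P_k=\{\Phi\ge(k+2)d_0\}$. If $kd_0\le\Phi(\omega)<(k+1)d_0$, let $\hat\zeta_\omega$ be the deficit at $\omega$ caused by pruning $P_k$.

Apply Lemma 1 to $P_k$. Take the function $\phi$ that is 1 for $\Phi\le(k+1)d_0$, is 0 on $P_k$, and is linear in $\Phi$ in between. At any step $\omega^-\to\omega$, the decrements of these functions add up, over $k$, to at most $\ell^b_\omega/d_0$. Summing over $k$ therefore gives
$$\sum w_\omega\hat\zeta_\omega^2\le20\,d_0^{-2}E(\ell^b).\tag{3.6}$$

**Step 3. Flat walks have large deficits.** Let $\omega$ be flat, with $R<|x(\omega)-o|\le L-R$. We claim that
$$\sum\big\{\hat\zeta_{\omega'}:\ \omega'\le\omega,\ |x(\omega')-x(\omega)|\le R\big\}\ge c_2 ,\tag{3.7}$$
where $c_2>0$ depends only on $W$ and the lattice.

Put the origin of coordinates at $x(\omega)$. Choose the axes so that the sites of $\omega$ in $D(0,R)$ have $|y_2|\le a$, and so that its last arc in this disc runs from $y_1>R/2$ to $y_1=0$.

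We first find clusters that cross this arc. By Lemma 3, the translation classes of clusters with diameter in $(d,10d]$ have total mass at least $c/d^2$, because each class has at most $Ad^2$ members in $D(o,5d)$. The lattice is invariant under a rotation by $90^\circ$ or $120^\circ$. So at least a quarter of this mass belongs to classes whose extent along the second axis is at least $d/2$.

Translate each such class so that a chosen lowest site lies in $[11d,12d]\times[-d/4,-d/8]$. This can be done in at least $cd^2$ ways. We obtain a family of clusters of total mass at least $c_1>0$, with $c_1$ independent of $d$. Each member lies in $D(0,25d)$ and in the band $0<y_1<R/2$. It has a site with $y_2<-a$, and a site in
$$Y=\{y\in D(0,25d):\ y_2\ge d/4\}.$$
By planarity it shares a site with $\omega$.

For a member $n$ of the family, let $\omega'\le\omega$ be the first walk whose tip $x$ is on or adjacent to $n$. Then $x\in D(0,26d)$, so $\omega'$ is not the root. The cluster avoids $\omega'$, contains a neighbor of $x$, and has its full mass under $(\mathbf p_{\omega'})^x$. By the middle expression in (2.3), it contributes at least $1-W$ times its mass to $\ln r_{\omega'}$.

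Let $\delta_{\omega'}$ be the decrease of $\ln r_{\omega'}$ when $Y$ is deleted. All members of the family disappear under this deletion. Hence
$$\sum\big\{\delta_{\omega'}:\ \omega'\le\omega,\ x(\omega')\in D(0,26d)\big\}\ge(1-W)c_1 .\tag{3.8}$$

We next compare $\delta_{\omega'}$ with $\hat\zeta_{\omega'}$. Fix $\omega'$ in this sum, and let $\omega''$ be an extension of it with tip $y\in Y$. The last arc $\sigma$ of $\omega''$ in $D(y,d/10)$ has diameter at least $d/10-1$. Thus $\ell(\sigma,s)\ge d/20=2d_0$.

Consider any walk counted in $\ell(\sigma,s)$. Its tip $y'$ lies in $D(0,26d)$ and has $y_2'\ge d/8$. So $y'$ is not on $\omega$, and the walk is a proper extension of $\omega'$. This walk is also bent. Indeed, it contains $x(\omega')$ and a site of $\omega'$ at distance between $49d$ and $50d$ from the origin. These two sites have $|y_2|\le a$, and their first coordinates differ by at least $22d$. With $y'$ they form a triangle of area at least
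$$11d\,(d/8-6a)>d^2 ,$$
whose vertices are all within $R$ of $y'$. A triangle of diameter at most $2R$ in a strip of width $a$ has area at most $Ra=d^2/10$.

It follows that $\Phi(\omega'')\ge\Phi(\omega')+2d_0$. So $\omega''$ belongs to the set $P_k$ that defines $\hat\zeta_{\omega'}$. Pruning $P_k$ thus lowers $r_{\omega'}$ at least as much as deleting $Y$ does, and
$$\hat\zeta_{\omega'}\ge1-e^{-\delta_{\omega'}}\ge\tfrac12\min(1,\delta_{\omega'}).$$
With (3.8) this proves (3.7), with $c_2=\frac12\min(1,(1-W)c_1)$.

**Step 4. The second candidate.** Away from the root, put
$$\ell^{(2)}=20\,\ell^b+(5R/c_2)\,\hat\zeta .$$
Let $2R<|x(\omega)-o|\le L-S$, and let $\sigma$ be the last arc of $\omega$ within $R/2$ of its tip. Then $\ell(\sigma,s)\ge R/4$. Either all the walks counted here are bent, or one of them is flat and (3.7) applies to it. In both cases the walks $\omega'\le\omega$ with tips within $2R$ of $x(\omega)$ carry $\ell^{(2)}$-length at least $5R$.

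An arc of diameter $\Delta$ contains at least $\Delta/(5R)$ sites at mutual distances greater than $4R$. At most one of them is within $2R$ of $o$. If the arc lies in $D(o,L-S)$, the others contribute disjoint amounts totalling at least $\Delta-5R$. So $\ell^{(2)}$ is $(S,L-S)$-admissible.

Since $R/d_0=4000$, eq. (3.6) gives $E(\ell^{(2)})\le A_2E(\ell^b)$, where $A_2\ge1$ is independent of the scale. If $E(\ell^b)\le E(\ell)/(2A_2)$, take $\ell'=\ell^{(2)}$. Otherwise take $\ell'=\ell^{(1)}$ and use (3.5). The lemma holds with $\eta=\theta/(2A_2)$. ∎

### 3.4 Proof of Theorem 2

**Lower bound.** Fix $N\ge1$. Take $p<p_c$ so close to $p_c$ that Lemma 3 applies for $d=Q^k/500$, $1\le k\le N$. Take $\Lambda\supset D(o,6Q^N)$ so large that $\rho(p)\le2(1+\rho_o)$. The sum (2.7) is then at most 2 for every $y$.

Let $\ell=1$ on the non-root walks with tips in $D(o,6Q^N)$, and $\ell=0$ elsewhere. This function is $(1,6Q^N)$-admissible and has energy at most $AQ^{2N}$. After $N$ applications of Lemma 4 we have a $(Q^N,4Q^N)$-admissible function $\ell$ with
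$$E(\ell)\le A\,Q^{2N}(1-\eta)^N .$$

Every walk that leaves $D_N=D(o,3Q^N)$ has total $\ell$-length at least $2Q^N$. Prune these walks and apply Lemma 1 with
$$\phi_\omega=\Big(1-Q^{-N}\sum_{\omega'\le\omega}\ell_{\omega'}\Big)_+ .$$
The result is $r_o(D_N;p)\ge[1-A(1-\eta)^N]\,r_o(\Lambda;p)$. Let $\Lambda$ increase to the lattice, and then let $p\uparrow p_c$. By Lemma 2,
$$1-r_o(D_N;p_c)\le A(1-\eta)^N .$$

The weights $w_\omega$ increase with the domain. Comparing with a large $\Lambda$ in (2.7), we get $d\ln r_o(D_N;p)/d\ln p\le AQ^{2N}$ for every $p<p_c$. Hence
$$\frac1{1+\rho(p_ce^{-\epsilon})}\le1-r_o(D_N;p_ce^{-\epsilon})\le A(1-\eta)^N+AQ^{2N}\epsilon .$$
Choose the largest $N$ with $\epsilon\le[(1-\eta)/Q^2]^N$. This gives the lower bound, with
$$\kappa=\frac{-\ln(1-\eta)}{2\ln Q-\ln(1-\eta)}>0 .$$

**Upper bound.** Take $p_c/2\le p<p_c$ and pass to infinite volume. For neighbors $x,y$, eqs. (2.4) and (2.5) give $\Gamma(x,y)\ge\rho^2-\rho/[p(1-W)]$. Therefore
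$$\sum_n(n_x-n_y)^2m_np^{|n|}=2\big[\Gamma(x,x)-\Gamma(x,y)\big]\le A\rho .$$
By the triangle inequality in $L^2$, the same sum is at most $A\rho k^2$ for sites at graph distance $k$. So $\Gamma(o,y)\ge\rho^2/2$ whenever $k^2\le\rho/A$. There are at least $c\rho$ such sites, and all terms $\Gamma(o,y)$ are nonnegative. Thus
$$p\,\frac{d\rho}{dp}=\sum_y\Gamma(o,y)\ge c\rho^3 .$$
Integrating up to $p_c$ gives $\rho^{-2}\ge c\,\epsilon$. ∎

## 4 Complex-Temperature Properties for $-1<\mu<0$

At fixed $\mu$, both $p$ and $W$ vary with $u$. The next lemma controls the dependence on $W$.

**Lemma 5.** *Let $0<W<W'<1$ and $\theta=(1-W')/(1-W)$. Then*
$$\theta^{|n|}m_n(W)\le m_n(W')\le m_n(W).$$

*Proof.* The series
$$-W\frac{\partial F}{\partial W}=\sum_{\langle xy\rangle}\frac{p_xp_y}{\Xi}\frac{\partial^2\Xi}{\partial p_x\partial p_y}=\sum_{\langle xy\rangle}\rho_x(\mathbf p)\,\rho_y(\mathbf p^{x,*})$$
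has nonnegative coefficients. This gives the second inequality.

For the first, we show that $r_x(\theta\mathbf p;W)\preceq\theta\,r_x(\mathbf p;W')$, where $\preceq$ compares coefficients. Use induction on the number of sites in (2.3). Replacing $W$ by $W'$ in the vectors $\mathbf p^{x,i}$ only raises coefficients. Moreover $G_W(\theta r)\preceq G_{W'}(r)$, because $\theta^k(1-W^k)\le\theta(1-W^k)\le1-W'^k$. This completes the induction. Summing $G_0(r_x)$ over successive deletions of sites proves the first inequality. ∎

Consequently $p_c(W)$ and $p_\Lambda(W)$ are continuous and nondecreasing on $(0,1)$, and
$$0\le-\frac{\partial m_n}{\partial W}\le\frac{|n|\,m_n}{1-W}.\tag{4.1}$$
We define $u_+$ by
$$|\mu|\,u_+^{q/2}=p_c(1/u_+).\tag{4.2}$$
The left side is strictly increasing in $u_+$ and the right side is nonincreasing. As $u_+\downarrow1$ they tend to $|\mu|$ and 1. So there is exactly one solution $u_+>1$. We put $W_+=1/u_+$ and take $\kappa$ from Theorem 2 at $W_+$.

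### 4.1 Zeros of $Z$

We prove Theorem 1(a), in the manner of Ref. [17]. Write $\ln Z_\Lambda=\sum_kL_k(z)\mu^k$. Each $L_k$ is a polynomial of degree at most $qk$.

For $0\le z\le1$, the Lee–Yang theorem [2] excludes zeros when all site fugacities have modulus less than 1. The plus boundary only multiplies these fugacities by powers of $z$. Hence $|L_k(z)|\le|\Lambda|/k$.

For $1<z\le z_1<z_+$, Lemma 5 bounds $|L_k(z)\mu^k|$ by its value at $z_1$, where $p<p_c(W)$. Altogether,
$$|L_k(z)\mu^k|\le A|\Lambda|e^{-ck}\qquad\text{on }[0,z_1].$$

By Bernstein's inequality, a polynomial of degree at most $qk$ grows by at most a factor $e^{ck/2}$ on passing from $[0,z_1]$ to a sufficiently thin ellipse around it. The ellipse does not depend on $k$ or $\Lambda$. So the series converges uniformly there, and $Z_\Lambda\ne0$. Each $L_k/|\Lambda|$ converges along discs, so $f_r$ exists and is analytic in the ellipse. For $1<u<u_+$ it is given by
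$$-f_r=\sum_n\frac{n_o}{|n|}\,m_n(W)\,p^{|n|}.\tag{4.3}$$

At $z_+$ we have $p=p_c(W)<p_\Lambda(W)$. At any $z_2>z_+$ we have $p>p_\Lambda(W)$ for all large $\Lambda$. By continuity $p=p_\Lambda(W)$ somewhere in between, and $Z_\Lambda$ vanishes there. This proves (a).

### 4.2 Exponents

From (2.2), (4.1) and (4.3),
$$M=1+2\rho,\qquad\bar\chi=-4p\,\partial_p\rho,\qquad \frac q2\,\rho\le-u\frac{df_r}{du}\le\Big(\frac q2+\frac W{1-W}\Big)\rho .\tag{4.4}$$
Also $\partial_Kf=q/2-4u\,df_r/du$. Lemma 5, with $\theta=(1-W)/(1-W_+)=1-O(t)$, gives
$$\rho(\theta p,W_+)\le\rho(p,W)\le\rho(p,W_+),\tag{4.5}$$
and the same inequalities for $p\,\partial_p\rho$. Both $p$ and $\theta p$ have the form $p_c(W_+)e^{-\epsilon}$ with $\epsilon$ comparable to $t$. Theorem 2 now proves part (b).

Under the hypothesis of part (c), part (b) gives $-1/2\le\beta\le-\kappa$. By (4.4), $\partial_Kf$ is comparable to $t^\beta$. Integrating the power law for $C$ therefore gives $\alpha'=1-\beta$. By (4.5), $\rho(p_ce^{-\epsilon},W_+)$ is comparable to $\epsilon^\beta$, and its derivative in $\epsilon$ is comparable in modulus to $\epsilon^{-\gamma'}$. Integration gives $\gamma'=1-\beta$. This proves (c).

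For part (d), note that $Z_\Lambda=1$ at $z=0$ and that its degree is at most $q|\Lambda|$. With $\nu$ regarded as a measure on the Riemann sphere, part (a) gives
$$f_r(z)=\int\ln|1-z/\xi|\,d\nu(\xi),\qquad0\le z<z_+ .$$
Suppose the ratio in (d) were bounded near $z_+$. We may assume $\lambda\le1$. Splitting the integral into dyadic annuli shows that $f_r$ then changes by at most $At^\lambda\ln(1/t)$ between $t$ and $t/2$. By (4.4) and (b), it changes by at least $ct^{1-\kappa}$. This is impossible for $\lambda>1-\kappa$, and Theorem 1 is proved. ∎

We can now compare with the estimates of Ref. [3] at $u_{rhe}$.

| | $\alpha'$ | $\beta$ | $\gamma'$ |
|---|---|---|---|
| Series, $\mu=-0.5$ [3] | $1.65(12)$ | $-0.35(20)$ | $1.00(15)$ |
| Series, $\mu=-0.2$ [3] | $1.4(1)$ | $-0.2(1)$ | $1.15(20)$ |
| Field-theory prediction [5] | $7/6$ | $-1/6$ | $7/6$ |
| Theorem 1(c), all $-1<\mu<0$ | in $(1,3/2]$ | $1-\alpha'$ | $\alpha'$ |

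The apparent difference between $\alpha'$ and $\gamma'$ in the series cannot persist asymptotically. The relation $\alpha'+2\beta+\gamma'=2$, tested numerically in Ref. [3], follows from (c). That paper also asked whether the exponents could equal those quoted for $u=1$, $\mu=-1$, where $\alpha'=0$ and $\gamma'=5/2$. Theorem 1 excludes both values.

## 5 Comments on Other Lattices

### 5.1 Honeycomb Lattice

For $q=3$, eq. (2.1) gives $Z_\Lambda(-z,-\mu)=Z_\Lambda(z,\mu)$. This is the known symmetry of lattices with odd coordination number [3, 18]. It carries Theorem 1 over to physical fields.

**Corollary.** *On the honeycomb lattice, let $h$ be real and nonzero, and put $\mu=e^{-2|h|}$. The low-temperature free energy continues analytically along the negative $z$ axis as far as $z=-z_+(-\mu)<-1$. Zeros accumulate at this point. The bounds (b) hold there for $|M|$ and $|U/J|$, and so do (c) and (d).*

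### 5.2 Triangular Lattice

At $W=0$ the triangular-lattice gas is the hard-hexagon model. Its exact solution [8] gives $\rho\sim\epsilon^{-1/6}$, which lies within the bounds of Theorem 2. No exact solution is known for $0<W<1$, the range used in Theorem 1. The case $W=0$ of Theorem 2 also covers the unsolved hard-core gases on the square and honeycomb lattices.

## 6 Conclusions

For all $-1<\mu<0$, we have proved that the first singularity of the 2D Ising model on the positive $u$ axis is an accumulation point of zeros. The magnetization and energy diverge there at least as fast as a power, and the density of zeros is unbounded. The exponents, if they exist, satisfy $1<\alpha'=\gamma'=1-\beta\le3/2$. The same holds on the negative $z$ axis of the honeycomb model in any real nonzero field.

Some questions remain open. Our $\kappa$ is extremely small, and we have proved neither the value $1/6$ nor the existence of pure power laws. We have not shown that all zeros near $u_+$ are real. Finally, the square-lattice endpoint $u_{lhe}$ and the endpoints of the complex arcs correspond to negative or complex $W$. The tree weights need not be positive there, so those points are not covered.

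## References

[1] L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952).

[2] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[3] V. Matveev and R. Shrock, *Complex-Temperature Properties of the 2D Ising Model for Nonzero Magnetic Field*, cond-mat/9507120.

[4] S.-Y. Kim, cond-mat/0205451.

[5] V. Matveev and R. Shrock, J. Phys. A **41**, 135002 (2008), arXiv:0711.4639.

[6] M. E. Fisher, Phys. Rev. Lett. **40**, 1610 (1978); J. L. Cardy, Phys. Rev. Lett. **54**, 1354 (1985).

[7] D. Poland, J. Stat. Phys. **35**, 341 (1984); S.-N. Lai and M. E. Fisher, J. Chem. Phys. **103**, 8144 (1995); Y. Park and M. E. Fisher, cond-mat/9907429.

[8] R. J. Baxter, J. Phys. A **13**, L61 (1980); D. Dhar, Phys. Rev. Lett. **51**, 853 (1983).

[9] J. Groeneveld, Phys. Lett. **3**, 50 (1962); J. B. Shearer, Combinatorica **5**, 241 (1985); A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

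[10] N. J. A. Harvey, P. Srivastava and J. Vondrák, arXiv:1608.02282.

[11] J. Jiang and C. M. Newman, arXiv:2210.03602.

[12] C.-F. Kam, arXiv:2612.47278.

[13] D. Weitz, in *Proc. 38th ACM Symposium on Theory of Computing* (2006), p. 140.

[14] C. St. J. A. Nash-Williams, Proc. Camb. Phil. Soc. **55**, 181 (1959); R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).

[15] C. J. Bishop and P. W. Jones, Ark. Mat. **35**, 201 (1997); M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[16] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980).

[17] J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968).

[18] V. Matveev and R. Shrock, cond-mat/9512149.
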